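# A resolvent proof of the Bunke–Ludewig symbol formula for Callias type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke and Ludewig proved that the coarse symbol of a Callias type operator $D+\Psi$ is the pairing of the $K$-theory class of $\Psi$ with the symbol of $D$. We replace the heat-semigroup and operator-domain analysis in their proof by one application of the Leibniz rule and one elementary estimate, both on smooth compactly supported sections. We also correct the domain of definition of their pairing.

## 1. Introduction

Let $M$ be a complete Riemannian manifold. Let $\mathcal Y,\mathcal Z$ be *big families* on $M$: non-empty families of subsets closed under subsets, finite unions and thickenings. A function $u$ *vanishes away from* $\mathcal Y$ if $\inf_{Y\in\mathcal Y}\sup_{M\setminus Y}|u|=0$.

Let $C_u(\mathcal Y)$ be the algebra of bounded uniformly continuous functions that vanish away from $\mathcal Y$. Its subalgebra $C_{u,\mathcal Z}(\mathcal Y)$ consists of the functions of *vanishing variation away from* $\mathcal Z$:
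$$\inf_{Z\in\mathcal Z}\ \sup\{|u(m)-u(m')| : m,m'\notin Z,\ d(m,m')\le c\}=0\qquad\text{for all }c>0.$$

Let $D_0$ be a generalized Dirac operator of degree $k$ on a graded bundle $E_0$. This means that $D_0$ is an odd, formally selfadjoint, $\mathrm{Cl}^k$-equivariant first order operator whose square is of Laplace type. Let $V$ be a finite-dimensional graded hermitian $\mathrm{Cl}^l$-module, and let $\mathrm{End}(V)$ be its algebra of equivariant endomorphisms. Let $\Psi_0:M\to\mathrm{End}(V)$ be smooth, odd and selfadjoint. Put $n=k+l$, and on $V\hat\otimes E_0$ put
$$D=1\hat\otimes D_0,\qquad \Psi=\Psi_0\hat\otimes1 .$$

**Theorem** (Bunke–Ludewig [BL, Theorem 4.32]). *Assume:*

* **(H1)** *There are $Z_0\in\mathcal Z$ and $a>0$ with $\|D_0\xi\|\ge a\|\xi\|$ for all $\xi\in C_c^\infty(M\setminus\overline{Z_0},E_0)$.*
* **(H2)** *$d\Psi_0$ vanishes away from $\mathcal Z$.*
* **(H3)** *$\Psi_0^2-|d\Psi_0|$ is uniformly positive outside a member of $\mathcal Y$, and $e^{-\Psi_0^2}\in\mathrm{End}(V)\hat\otimes C_u(\mathcal Y)$.*
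* **(H4)** *$d\Psi_0$ is bounded.*

*Then*
$$\sigma_{\mathcal Z}(D+\Psi,\mathrm{on}\,\mathcal Y)=[\Psi_0]\cap\sigma_{\mathcal Z}(D_0)\qquad\text{in } K^{\mathcal X}_{\mathcal Z,-n}(\mathcal Y).$$

The terms are defined in §2.

**The domain of the pairing.** In [BL] the pairing comes from a multiplication map on $C_u(\mathcal Y)$. We use the same map on the subalgebra $C_{u,\mathcal Z}(\mathcal Y)$, over which $[\Psi_0]$ is defined under the stated hypotheses. Nothing is lost by this. Whenever the map of [BL] is multiplicative, so that their pairing is defined, their formula follows from ours by naturality of products. If $\mathcal Y\subseteq\mathcal Z$, the two algebras coincide. In general the restriction is necessary (§6).

**Previous work.** For Fredholm operators, the description of the Callias index [Ca] as a $K$-theoretic pairing is well known [Bu, KL, Du]. Wulff [Wu] proves product formulas for coarse indices of twisted operators. These results do not treat symbols with supports, and the only proof of the Theorem that I know is the one in [BL].

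That proof shows $e^{-t(D+\Psi)^2}\equiv e^{-t\Psi^2}e^{-tD^2}$ on the cone over $M$, modulo an ideal, by differentiating an interpolating product of three semigroups. Justifying this [BL, Lemma 4.34 and §4.4] takes:

* a fourth order estimate to identify the domain of $(D+\Psi)^2$;
* a Duhamel formula for unbounded operators;
* continuity in several graph norms at both ends of the interpolation;
* a further argument for odd functions.

Mahoney [Ma] proves an asymptotic analogue of the same identity, using bounded approximations of both operators and a double limit.

**What is new.** I keep the plan of [BL], which is to compare two homomorphisms out of $C_0(\mathbb R)$ modulo an ideal. The new point is to compare them on the single generator $(x+i)^{-1}$, using $e^{-sD^2}e^{-s\Psi^2}$ only as an approximate unit (Proposition 4). The heat operator of $D+\Psi$ never appears, and none of the four steps above is needed. The same argument gives the support of the class of $D+\Psi$, so the positivity lemmas for $D+\Psi$ in [BL] are not needed either.

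The proof uses the definitions of [BL] but none of its lemmas. Its only inputs are the standard facts (F1)–(F4) below, on which those definitions already rest.

## 2. Definitions and standard facts

Commutators are graded, tensor products of $C^*$-algebras and $C^*$-categories are graded and maximal, and $K=K_0$.

### Graded $K$-theory

Grade $\mathcal S=C_0(\mathbb R)$ by parity. Put $\mathcal S_a=C_0(-a,a)$ for $0<a\le\infty$, and $e_s(x)=e^{-sx^2}$ for $s>0$.

**(F1)** ([HG], [Ze, §2].) The comultiplication $\Delta:\mathcal S\to\mathcal S\hat\otimes\mathcal S$ is a graded $*$-homomorphism with $\Delta(\mathcal S_a)\subseteq\mathcal S_a\hat\otimes\mathcal S_a$ and
$$\Delta(e_s)=e_s\hat\otimes e_s,\qquad\Delta(xe_s)=xe_s\hat\otimes e_s+e_s\hat\otimes xe_s .$$
A graded $*$-homomorphism $\alpha:\mathcal S_a\to A$ defines a class $[\alpha]\in K(A)$, which is unchanged when $a$ is decreased. The exterior product is $[\alpha]\times[\alpha']=[(\alpha\hat\otimes\alpha')\Delta]$.

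### The cone

Let $X=\mathbb R\times M$ carry the complete metric $dt^2+h(t)^2g$. Here $h\ge1$ is smooth, $h(t)=1$ for $t\le0$, and $h(t)\to\infty$ as $t\to\infty$. We regard functions on $M$ as functions on $X$.

The coarse cone $\mathcal O$ has the same points and bounded sets as $X$. Its entourages are the sets of pairs $((t,m),(t',m'))$ on which $|t-t'|+d(m,m')$ is bounded and $d(m,m')\to0$ uniformly as $t\to+\infty$. Every metric entourage of $X$ is an entourage of $\mathcal O$.

We use three families that are big for both coarse structures. With $Y\in\mathcal Y$, $Z\in\mathcal Z$ and $c\in\mathbb R$, they are:

| Family | Members: all subsets of | Notation in [BL] |
|---|---|---|
| $\mathcal N$ | $(-\infty,c]\times Z$ | $\mathcal O^-(\mathcal Z)$ |
| $\mathcal P$ | $(\mathbb R\times Z)\cup([c,\infty)\times M)$ | $\mathcal O^\infty_{\mathcal Z}(M)$ |
| $\mathcal W$ | $\mathbb R\times Y$ | $\mathcal O^\infty(\mathcal Y)$ |

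Note that $\mathcal N\subseteq\mathcal P$.

Let $\gamma$ be the generator of $\mathrm{Cl}^1$. The bundle $\tilde E_0=E_0\hat\otimes\mathrm{Cl}^1$ over $X$ carries the generalized Dirac operator
$$\tilde D_0=h^{-1}D_0\hat\otimes1+1\hat\otimes\gamma\Big(\partial_t+\frac{\dim M}{2}\,\frac{h'}{h}\Big).$$
On $\tilde E=V\hat\otimes\tilde E_0$ put $\tilde D=1\hat\otimes\tilde D_0$, $\tilde\Psi=\Psi_0\hat\otimes1$ and $T=\tilde D+\tilde\Psi$.

### Roe algebras and categories

A *module* of degree $p$ is a Hilbert sum $H=\bigoplus_{x\in X}H_x$ of graded $\mathrm{Cl}^p$-modules. A bounded function $b$ on $X$ acts diagonally by an operator $\chi(b)$, and a subset $L$ gives a projection $\chi(L)$. The module is *locally finite* if $\chi(L)$ has finite rank for bounded $L$. A bounded operator between modules is *controlled* if its matrix is supported in an entourage.

We make $L^2(\tilde E_0)$ and $L^2(\tilde E)$ into modules by partitioning $X$ into uniformly bounded regular Borel cells with base points. There are three $C^*$-categories of equivariant operators in degree $n+1$:

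* $\mathbf A$ is the Roe algebra, the closure of the locally compact $X$-controlled operators on $L^2(\tilde E)$.
* $\mathbf C$ has the locally finite modules as objects. Its morphisms are the norm limits of $\mathcal O$-controlled operators.
* $\tilde{\mathbf C}$ has as objects the locally finite modules $H$ equipped with an even, equivariant, $X$-controlled isometry $U:H\to L^2(\tilde E)$. Its morphisms are the norm limits of $X$-controlled operators.

They are linked by functors
$$\mathbf C\xleftarrow{\ \mathcal F\ }\tilde{\mathbf C}\xrightarrow{\ \mathcal I\ }\mathbf A,$$
where $\mathcal F$ forgets $U$, and $\mathcal I(A)=U'AU^*$ for $A:(H,U)\to(H',U')$. A subscript $0$ denotes the same constructions for $\tilde E_0$ in degree $k+1$.

Let $\mathbf R$ be any of these categories. A big family $\mathcal L$ defines the ideal $\mathbf R(\mathcal L)$, the closure of the morphisms supported in some $L\times L$ with $L\in\mathcal L$. Since morphisms are limits of controlled operators, a morphism $A$ satisfies
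$$A\in\mathbf R(\mathcal L)\iff\inf_{L\in\mathcal L}\|\chi(X\setminus L)A\|=0.\tag{1}$$
It follows that
$$\mathbf R(\mathcal L)\cap\mathbf R(\mathcal L')=\mathbf R(\mathcal L\cap\mathcal L').\tag{2}$$
It also follows that a bounded equivariant bundle endomorphism which vanishes away from $\mathcal L$ multiplies $\mathbf A$ into $\mathbf A(\mathcal L)$, from either side.

**(F2)** ([Ch], [Ro1].) A generalized Dirac operator on a complete manifold is essentially selfadjoint on $C_c^\infty$, and its $C_0$-functions lie in the Roe algebra. This applies to $\tilde D_0$, $\tilde D$ and $T$.

**(F3)** ([BE1].) The functor $\mathcal I:\tilde{\mathbf C}(\mathcal L)\to\mathbf A(\mathcal L)$ induces an isomorphism on $K_*$, and likewise with subscript $0$. We write $\tau=\mathcal F_*\mathcal I_*^{-1}$.

**(F4)** ([BE2].) Coarse $K$-homology vanishes on flasque spaces such as $(-\infty,c]\times(Y\cap Z)$. Thus $K_*(\mathbf C(\mathcal N\cap\mathcal W))=0$.

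### Symbols and the pairing

By Bott and Clifford periodicity, the groups of [BL] are
$$K^{\mathcal X}_{\mathcal Z,-k}(M)=K(\mathbf C_0(\mathcal P)),\qquad K^{\mathcal X}_{\mathcal Z,-n}(\mathcal Y)=K(\mathbf C(\mathcal P\cap\mathcal W)).$$
This identification absorbs the Bott element by which [BL] multiplies both symbols.

Put $B=\mathrm{End}(V)\hat\otimes C_{u,\mathcal Z}(\mathcal Y)$. We shall verify that functional calculus gives homomorphisms
$$\begin{aligned}
\psi&:\mathcal S\to B, & f&\mapsto f(\Psi_0),\\
\delta&:\mathcal S_a\to\mathbf A_0(\mathcal P), & f&\mapsto f(\tilde D_0),\\
\kappa&:\mathcal S_a\to\mathbf A(\mathcal P\cap\mathcal W), & f&\mapsto f(T).
\end{aligned}$$
By definition,
$$[\Psi_0]=[\psi],\qquad\sigma_{\mathcal Z}(D_0)=\tau[\delta],\qquad\sigma_{\mathcal Z}(D+\Psi,\mathrm{on}\,\mathcal Y)=\tau[\kappa].$$

For $\mathbf R\in\{\mathbf A,\tilde{\mathbf C},\mathbf C\}$ let $q:\mathbf R\to\mathbf R/\mathbf R(\mathcal N)$ be the quotient functor. Define
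$$\mu:B\hat\otimes\mathbf R_0\to\mathbf R/\mathbf R(\mathcal N),\qquad(w\hat\otimes b)\hat\otimes A\mapsto q\big(w\hat\otimes\chi(b)A\big),$$
acting on objects by tensoring with $V$. Lemma 1 below shows that $\mu$ is a $*$-functor. Since $b$ vanishes away from $\mathcal W$, (1) and (2) show that $\mu$ maps $B\hat\otimes\mathbf R_0(\mathcal P)$ into
$$Q\mathbf R:=q\big(\mathbf R(\mathcal P\cap\mathcal W)\big)=\mathbf R(\mathcal P\cap\mathcal W)/\mathbf R(\mathcal N\cap\mathcal W).$$
By (F4), $q_*:K(\mathbf C(\mathcal P\cap\mathcal W))\to K(Q\mathbf C)$ is an isomorphism. The pairing of $u\in K(B)$ with $v\in K(\mathbf C_0(\mathcal P))$ is defined by
$$q_*(u\cap v)=\mu_*(u\times v)\qquad\text{in }K(Q\mathbf C).\tag{3}$$
This is the formula of [BL, §3.5], with the degree $l$ of $u$ carried by $V$.

## 3. The right-hand side is defined

The three lemmas of this section construct $\mu$, $\psi$ and $\delta$. They are essentially known, and are proved here to keep the paper self-contained. The argument for the first is that of Qiao and Roe [QR].

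**Lemma 1.** *Let $b\in C_{u,\mathcal Z}(\mathcal Y)$.*

*(a) On $L^2(\tilde E)$, the operator $\chi(b)-b$ is multiplication by a function that vanishes away from $\mathcal N$.*

*(b) If $A$ is a norm limit of $\mathcal O$-controlled operators between two modules, then*
$$\inf_{N\in\mathcal N}\|\chi(X\setminus N)[\chi(b),A]\|=0.$$

*Proof.* Given an entourage $\Omega$ of $\mathcal O$ and $\varepsilon>0$, there is $N\in\mathcal N$ such that
$$|b(x)-b(x')|\le\varepsilon\qquad\text{whenever }(x,x')\in\Omega\text{ and }x=(t,m)\notin N.$$
Indeed, uniform continuity gives this for large $t$, and vanishing variation gives it for $m$ outside a large member of $\mathcal Z$. Since the cells are uniformly bounded, (a) follows.

For (b) we may assume that $b$ is real and $A$ is supported in $\Omega$. Put
$$A'=\chi(X\setminus N)A,\qquad p_j=\chi(\{j\varepsilon\le b<(j+1)\varepsilon\}),\qquad b'=\varepsilon\sum_j jp_j.$$
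Then $p_iA'p_j=0$ for $|i-j|\ge2$, so
$$[b',A']=\varepsilon\sum_jp_{j+1}A'p_j-\varepsilon\sum_jp_{j-1}A'p_j$$
has norm at most $2\varepsilon\|A\|$. As $\|\chi(b)-b'\|\le\varepsilon$, we get $\|[\chi(b),A']\|\le4\varepsilon\|A\|$. ∎

By (b) and (1), $\chi(b)$ commutes with all morphisms modulo $\mathbf R(\mathcal N)$. Hence $\mu$ is a $*$-functor. It clearly commutes with $\mathcal F$. It also commutes with $\mathcal I$, because (b) applied to $U'$ gives
$$\chi(b)\,\mathcal I(A)-\mathcal I(\chi(b)A)=[\chi(b),U']AU^*\in\mathbf A_0(\mathcal N).$$

**Lemma 2.** *We have $f(\Psi_0)\in B$ for all $f\in\mathcal S$. The commutators $[\tilde D,\tilde\Psi]$ and $[\tilde D,e_s(\tilde\Psi)]$ are bounded bundle endomorphisms that vanish away from $\mathcal N$.*

*Proof.* By density we may take $f$ to be a Schwartz function. Fourier inversion and the matrix inequality $|d\,e^{i\lambda\Psi_0}|\le|\lambda|\,|d\Psi_0|$ give $|d(f(\Psi_0))|\le C_f|d\Psi_0|$. So $f(\Psi_0)$ is Lipschitz by (H4), and has vanishing variation away from $\mathcal Z$ by (H2). By (H3) the least eigenvalue of $\Psi_0^2$ tends to infinity away from $\mathcal Y$, so $f(\Psi_0)$ vanishes away from $\mathcal Y$.

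The commutator of $\tilde D$ with an $\mathrm{End}(V)$-valued function is Clifford multiplication by its differential. So at $(t,m)$ both commutators are bounded by a constant times $|d\Psi_0(m)|/h(t)$. By (H4) this quantity is bounded, and uniformly small for large $t$. By (H2) it is uniformly small for $m$ outside a large member of $\mathcal Z$. ∎

The third lemma is Roe's partial vanishing theorem [Ro2], proved here by a cut-off argument.

**Lemma 3.** *With $a$ as in (H1), $f(\tilde D_0)\in\mathbf A_0(\mathcal P)$ for all $f\in\mathcal S_a$.*

*Proof.* Outside $P=(\mathbb R\times\overline{Z_0})\cup([0,\infty)\times M)\in\mathcal P$ we have $\tilde D_0^2=D_0^2-\partial_t^2$. Hence $\|\tilde D_0\xi\|\ge a\|\xi\|$ for $\xi\in C_c^\infty(X\setminus P)$.

Given $\varepsilon>0$, choose a smooth $\eta:X\to[0,1]$ with $|d\eta|\le\varepsilon$ that is $0$ near $P$ and $1$ outside a thickening of $P$. Then
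$$a\|\eta\xi\|\le\|\eta\tilde D_0\xi\|+\varepsilon\|\xi\|$$
on $C_c^\infty$, and hence on the domain of $\tilde D_0$.

By density we may assume that $f$ is supported in $[-a',a']$ with $a'<a$. Then $\tilde D_0f(\tilde D_0)=f(\tilde D_0)S$ for an operator $S$ with $\|S\|\le a'$. Therefore
$$a\|\eta f(\tilde D_0)\|\le a'\|\eta f(\tilde D_0)\|+\varepsilon\|f\|_\infty .$$
So $\|\eta f(\tilde D_0)\|\le\varepsilon\|f\|_\infty/(a-a')$, and (1) applies. ∎

## 4. The key identity

Regard $\delta$ as a homomorphism $\mathcal S\to\mathbf A_0$, and define the $*$-homomorphism
$$\theta=\mu\circ(\psi\hat\otimes\delta)\circ\Delta:\ \mathcal S\to\mathbf A/\mathbf A(\mathcal N).$$

**Proposition 4.** *For all $f\in\mathcal S$ we have $q(f(T))=\theta(f)$ and $f(T)\in\mathbf A(\mathcal W)$.*

*Proof.* In this proof we write $D,\Psi$ for $\tilde D,\tilde\Psi$. The function $r(x)=(x+i)^{-1}$ generates $\mathcal S$ as a $C^*$-algebra, so it suffices to treat $f=r$. Define elements of $\mathbf A$ by
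$$G_s=e_s(D)\,e_s(\Psi),\qquad G_s'=(xe_s)(D)\,e_s(\Psi)+e_s(D)\,(xe_s)(\Psi)+iG_s .$$
By Lemma 1, $\mu(\psi(f)\hat\otimes\delta(g))=q(f(\Psi)g(D))$, and this equals $q(g(D)f(\Psi))$ if $f$ or $g$ is even. So the formulas in (F1) give
$$\theta(e_s)=q(G_s),\qquad\theta((x+i)e_s)=q(G_s').$$

*Step 1: the Leibniz rule.* The space $C_c^\infty$ is preserved by $D$, $\Psi$ and $e_s(\Psi)$. On it,
$$G_s(T+i)=G_s'-e_s(D)\,[D,e_s(\Psi)].$$
The last term lies in $\mathbf A(\mathcal N)$ by Lemma 2. By (F2), $(T+i)C_c^\infty$ is dense, so $G_s$ equals the right-hand side times $r(T)$. Applying $q$ gives
$$\theta(e_s)=\theta((x+i)e_s)\,q(r(T)).$$
Multiplying on the left by $\theta(r)$, we obtain
$$\theta(re_s)=\theta(e_s)\,q(r(T))=q(G_s\,r(T)).\tag{4}$$

*Step 2: the limit $s\to0$.* Let $c=\|D\Psi+\Psi D\|$, which is finite by Lemma 2. For $\xi\in C_c^\infty$, expanding $\|T\xi\|^2$ gives
$$\|D\xi\|^2+\|\Psi\xi\|^2\le\|T\xi\|^2+c\|\xi\|^2\le(1+c)\|(T+i)\xi\|^2.\tag{5}$$
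Now $1-G_s=(1-e_s(D))+e_s(D)(1-e_s(\Psi))$ and $0\le1-e_s(x)\le\sqrt s\,|x|$. Hence
$$\|(1-G_s)\xi\|\le\sqrt s\,\big(\|D\xi\|+\|\Psi\xi\|\big)\le\sqrt{2s(1+c)}\;\|(T+i)\xi\|.$$
So $G_s\,r(T)\to r(T)$ in norm as $s\to0$. Also $re_s\to r$ uniformly, and (4) yields $\theta(r)=q(r(T))$.

Finally, $e_s(\Psi)$ vanishes away from $\mathcal W$, so $G_s\in\mathbf A(\mathcal W)$. Hence $r(T)=\lim G_s\,r(T)\in\mathbf A(\mathcal W)$. ∎

Inequality (5) is standard, and appears also in [Ma] and [BL].

## 5. Proof of the Theorem

Let $f\in\mathcal S_a$. By (F1) and Lemma 3, $\theta(f)\in Q\mathbf A$. Since $\mathbf A(\mathcal N)\subseteq\mathbf A(\mathcal P)$, Proposition 4 and (2) give
$$f(T)\in\mathbf A(\mathcal P)\cap\mathbf A(\mathcal W)=\mathbf A(\mathcal P\cap\mathcal W).$$
So $\kappa$ is defined, and $q\kappa=\mu(\psi\hat\otimes\delta)\Delta$ as homomorphisms $\mathcal S_a\to Q\mathbf A$. By (F1),
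$$q_*[\kappa]=\mu_*([\psi]\times[\delta])\qquad\text{in }K(Q\mathbf A).$$

By (F3) and the five lemma, $\mathcal I:Q\tilde{\mathbf C}\to Q\mathbf A$ induces an isomorphism on $K_*$. So $\tau=\mathcal F_*\mathcal I_*^{-1}$ is also defined on $K(Q\mathbf A)$. Both $\mathcal F$ and $\mathcal I$ commute with $q$ and $\mu$, so applying $\tau$ gives
$$q_*\tau[\kappa]=\mu_*([\psi]\times\tau[\delta])\qquad\text{in }K(Q\mathbf C).$$
By (3), this says $\tau[\kappa]=[\psi]\cap\tau[\delta]$, which is the Theorem. ∎

## 6. Why the pairing needs $C_{u,\mathcal Z}(\mathcal Y)$

This section is not used in the proof above.

To show that $\mu$ is multiplicative on all of $C_u(\mathcal Y)$, the proof of [BL, Lemma 3.39] uses the equality
$$\mathcal O^-(M)\cap\mathcal O^\infty(\mathcal Y)\cap\mathcal O^\infty_{\mathcal Z}(M)=\mathcal O^-(\mathcal Y\cap\mathcal Z).$$
The left side contains $\{0\}\times Y$ for every $Y\in\mathcal Y$, so the equality holds only if $\mathcal Y\subseteq\mathcal Z$. The following example shows that no bilinear pairing defined on $K(C_u(\mathcal Y))$ can satisfy the Theorem in general.

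Let $\rho\ge0$ be smooth, with $\rho(y)=0$ for $y\le0$ and $\rho(y)=y$ for $y\ge1$. Put $w=1+\rho$, and give $M=\mathbb R\times S^1$ the metric $dy^2+w^2d\varphi^2$. Take $k=l=0$, $V=\mathbb C^{1|1}$ and $E_0=M\times\mathbb C^{1|1}$. Identify $L^2(M)$ with $L^2(dy\,d\varphi)$ by multiplying by $w^{1/2}$. Define $D_0$ and $\Psi_0$ by their even-to-odd parts
$$D_0^+=\partial_y+w^{-1}\big(-i\partial_\varphi+\tfrac12\big),\qquad\Psi_0^+=\rho\,e^{i\varphi}.$$
Let $\mathcal Y$ be generated by $\{y\le0\}$ and $\mathcal Z$ by $\{y\ge0\}$.

On $\{y<0\}$ we have $D_0^2\ge\frac14$ and $\Psi_0=0$. Moreover $|d\Psi_0|\le|\rho'|+\rho/w$ is bounded, and $\rho\to\infty$ away from $\mathcal Y$. So (H1)–(H4) hold.

*The image of $[\Psi_0]$ in $K(C_u(\mathcal Y))$ is zero.* The function $e^{i\varphi}$ is Lipschitz on $M$. So the potentials $(\rho+\lambda)e^{i\varphi}$, $0\le\lambda\le\infty$, give a homotopy from $\psi$ to the zero homomorphism in $\mathrm{End}(V)\hat\otimes C_u(\mathcal Y)$.

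*The symbol $\sigma_{\mathcal Z}(D+\Psi,\mathrm{on}\,\mathcal Y)$ is not zero.* The family $\mathcal Y\cap\mathcal Z$ consists of the bounded sets, so the index map sends this symbol to the Fredholm index of $D+\Psi$ [BL, Lemma 4.30]. Fourier expansion in $\varphi$ identifies $(D+\Psi)^+$, up to unitaries, with
$$\bigoplus_{j\in\mathbb Z}\big(\partial_y+A_j(y)\big),\qquad A_j=\begin{pmatrix}(j-\frac12)/w&-\rho\\-\rho&-(j+\frac12)/w\end{pmatrix}.$$
The index of each summand is the spectral flow of $A_j$. The eigenvalues of $A_j$ are $-\frac1{2w}\pm\sqrt{j^2/w^2+\rho^2}$. For $j\ne0$ they never vanish. For $j=0$ exactly one of them has different signs at the two ends of $\mathbb R$. So the index is $\pm1$.
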